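\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\GG}{\mathcal G}
\newcommand{\KK}{\mathcal K}
\newcommand{\QS}{\mathbb P^1\times\mathbb P^1}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\ed}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
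\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Brill--Noether divisors on a quadric surface]{Brill--Noether Divisors on Moduli Spaces of Sheaves on a Smooth Quadric Surface: A Short Proof of Ryan's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ryan showed that an extremal pair of exceptional bundles on $\QS$ determines a Brill--Noether divisor on the boundary of the effective cone of a moduli space $M(\xi)$ of semistable sheaves. We give a short proof that treats all types of extremal pair at once. It uses no spectral sequence, no resolution of the general sheaf, and no map to a Kronecker moduli space. We also recover the effective cones of the Hilbert schemes of at most sixteen points.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the main theorem of Ryan \cite{Ry} on effective divisors on moduli spaces of sheaves on $\QS$.

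On $\PP^2$, the effective cone was found by Huizenga \cite{Hu} for Hilbert schemes of points and by Coskun, Huizenga and Woolf \cite{CHW} for all moduli spaces of sheaves. On $\QS$, Bertram and Coskun \cite{BC} treated small Hilbert schemes, and Abe \cite{Ab} studied sheaves with symmetric first Chern class. Ryan extended the method of \cite{CHW} to the quadric. His divisors are the Brill--Noether loci
\[
D_V=\overline{\{U\in M^s(\xi): h^1(U\otimes V)\neq0\}}\subset M(\xi).
\]

\begin{theorem*}[{\cite[Theorems 6.1 and 6.2]{Ry}}]
Suppose that $\xi$ satisfies the standing assumptions of Subsection \ref{ss:assume}. Let $\xi^+$ be the primary orthogonal Chern character of an extremal pair of $\xi$, and let $V\in M(\xi^+)$ be general. Then $D_V$ is an effective divisor on the boundary of the effective cone of $M(\xi)$. Under $\xi^\perp\cong\NS(M(\xi))$ it corresponds to $\xi^+$, with the usual sign rule (Lemma \ref{lem:BN}).
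\end{theorem*}

The proof in \cite{Ry} resolves the general sheaf by a Beilinson spectral sequence, in three cases. It uses a resolution of the diagonal to show that part of the resolution is canonical, and so obtains a rational map to a moduli space of Kronecker modules. It then argues according to the dimensions of the target and the fibers.

We avoid this construction. Cohomological orthogonality is an open condition, so it is enough to produce one orthogonal pair $(U,V)$. For our pair, the cohomology of $U\otimes V$ is computed by a square matrix $\sum x_l\otimes y_l$, which is invertible by a dimension count. The bundle $V$ is built from the matrices $x_l$, and it is seen to be semistable by restriction to an elliptic curve. Finally, one pencil of sheaves gives a linear inequality on the effective cone, and $D_V$ satisfies it with equality.

The choice of exceptional collection is Ryan's. The reduction to Kronecker modules and the use of pencils come from \cite{Hu,CHW,Ry}. Our dimension count follows the method of Schofield \cite{Sc} and replaces the appeal to \cite[Theorem 6.1]{CHW}. Karpov \cite{Ka} earlier obtained semistable sheaves from Kronecker modules, under conditions on the exceptional pair. Restriction to an anticanonical curve is the tool of Zube, Kuleshov and Orlov for exceptional bundles \cite{KO,Ku}. We combine it with the argument by which Duflo and Vergne \cite{DV} show that generic coadjoint stabilizers are abelian. Our pencil is moved by the standard argument for free rational curves \cite[II.3]{Ko}.

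\subsection{Organization}
Section \ref{s:prelim} collects the results we quote. Section \ref{s:pairs} isolates the properties of an extremal pair that we use. Section \ref{s:kron} contains the dimension count, and Section \ref{s:orth} proves orthogonality. Section \ref{s:rays} completes the proof. Section \ref{s:ex} treats Hilbert schemes.

\section{Preliminaries}\label{s:prelim}

We work over $\CC$ on $S=\QS$, with canonical bundle $K=\OO(-2,-2)$. The slope is $\mu=c_1\cdot(1,1)/r$, and stability is taken with respect to $\OO(1,1)$. We identify classes in $K(S)$ with their Chern characters. Orthogonality of classes refers to the nondegenerate pairing $(\xi,\eta)=\chi(\xi\otimes\eta)$. Tensor products, restrictions and duals of complexes are derived. Two objects $U,V$ are \emph{cohomologically orthogonal} if $R\Gamma(U\otimes V)=0$.

\subsection{Prioritary sheaves}
A torsion-free sheaf $U$ is \emph{prioritary} if $\Ext^2(U,U(-F))=0$ for at least one of the two rulings $F$. By Serre duality, a $\mu$-semistable sheaf has this property for both.

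\begin{theorem}[{Walter \cite{Wa}; see \cite[Theorem 2.5]{CH}}]\label{thm:walter}
Fix a ruling $F$ and a class of positive rank. The stack of torsion-free sheaves of this class with $\Ext^2(U,U(-F))=0$ is irreducible if it is nonempty. In rank at least two its general member is locally free.
\end{theorem}

So if a class contains a $\mu$-semistable sheaf, its prioritary sheaves form an irreducible stack. The $\mu$-semistable sheaves and the Gieseker semistable sheaves are open substacks of it.

\subsection{Exceptional collections}
An object $E$ is \emph{exceptional} if $\RHom(E,E)=\CC$. A sequence of exceptional objects is an \emph{exceptional collection} if $\RHom$ from a later member to an earlier one vanishes. A \emph{coil} is an exceptional collection of four bundles. It is \emph{strong} if there are no higher Ext groups between its members.

\begin{theorem}[\cite{KO,Ku}]\label{thm:KO}
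\leavevmode
\begin{enumerate}
\item Every exceptional object of $D^b(S)$ is a shift of a $\mu$-stable bundle, and this bundle is stable on every smooth anticanonical curve.
\item For an exceptional pair of bundles $(P,Q)$, we have $\Ext^2(P,Q)=0$, and at most one of $\Hom(P,Q)$ and $\Ext^1(P,Q)$ is nonzero. If $\Hom(P,Q)\ne0$, then $\mu(P)<\mu(Q)$.
\item Every coil generates $D^b(S)$.
\end{enumerate}
\end{theorem}

We also use two classical facts. If an exceptional pair $(P,Q)$ has $\RHom(P,Q)=\CC^N$ in degree zero, then $\RHom(P\oplus Q,-)$ identifies the category it generates with the derived category of the Kronecker quiver with $N$ arrows \cite{Bo}. On an elliptic curve, every object of the derived category is a direct sum of shifts of semistable sheaves \cite{At}. For nonzero sheaves on such a curve, Riemann--Roch gives
\begin{equation}\label{eq:RR}
\mu(Z)<\mu(Z')\ \Longrightarrow\ \Hom(Z,Z')\ne0\ \text{ and }\ \Ext^1(Z',Z)\neq0,
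\end{equation}
where torsion sheaves have slope $+\infty$.

\subsection{Additional assumptions}\label{ss:assume}
Let $\xi$ be a stable class of rank $r>0$ that is not a multiple of an exceptional class. For $\eta\in\xi^\perp$, let $\lambda(\eta)$ be the divisor class on $M(\xi)$ that pulls back to $-c_1(p_!(\UU\otimes\eta))$ on the base of each family $\UU$. We keep the standing assumptions of \cite[\S\S2.6--2.7]{Ry}.
\begin{itemize}
\item[(A1)] The map $\lambda:\xi^\perp\otimes\RR\to\NS(M(\xi))$ is an isomorphism.
\item[(A2)] The complement of the stable locus has codimension at least two, in $M(\xi)$ and in complete families of prioritary sheaves of class $\xi$.
\end{itemize}
Here a family over a smooth base is \emph{complete} if its Kodaira--Spencer map is everywhere surjective.

Ryan words (A2) for the moduli space and invokes it for complete prioritary families in the proof of his Theorem 6.1. We use it in the same way, in Proposition \ref{prop:ineq}. Like him, we do not derive the second form from the first. For Hilbert schemes of $n\ge2$ points both assumptions hold: (A1) is due to Fogarty \cite{Fo}, and every torsion-free sheaf of rank one is stable. See Pedchenko \cite{Pe} for the Picard group in higher rank.

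\subsection{Brill--Noether divisors}
The following standard lemma is the rule by which \cite[\S2.9]{Ry} assigns a class to $D_V$.

\begin{lemma}\label{lem:BN}
Let $V$ be a $\mu$-semistable bundle of class $\zeta$ that is cohomologically orthogonal to the general $U\in M(\xi)$. Then $D_V$ is an effective divisor. Its class is $\lambda(\zeta)$ in the primary case $\mu(\xi)+\mu(\zeta)>-4$, and is $-\lambda(\zeta)$ otherwise.
\end{lemma}

\begin{proof}
In the first case $H^2(U\otimes V)=0$ for all stable $U$, and in the second $H^0(U\otimes V)=0$. So in a family, $Rp_*(\UU\otimes V)$ is locally a square matrix in degrees $0,1$ or in degrees $1,2$. Its determinant is a nonzero section of $\lambda(\zeta)$ or of $\lambda(-\zeta)$, respectively. It vanishes exactly where $h^1(U\otimes V)\neq0$.
\end{proof}

\section{Corresponding Exceptional Pairs}\label{s:pairs}

We need only the following features of an extremal pair.

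\begin{definition}\label{def:adapted}
Let $(G_1,\dots,G_4)$ be a coil, let $k\in\{1,2,3\}$, and let $m_1,\dots,m_4\geq0$. Put
\[
G^-=\bigoplus_{i\le k}G_i^{m_i},\qquad G^+=\bigoplus_{i>k}G_i^{m_i}.
\]
These data form an \emph{adapted coil} for $\xi$ if
\begin{enumerate}
\item[(i)] $\xi=[G^+]-[G^-]$;
\item[(ii)] $\sHom(G_i,G_j)$ is globally generated for $i\le k<j$;
\item[(iii)] every torsion-free cokernel of an injection $G^-\to G^+$ is prioritary.
\end{enumerate}
We call the indices $k,k+1$ \emph{inner} and the other two \emph{outer}.
\end{definition}

\begin{definition}\label{def:orth}
An \emph{orthogonal character} of an adapted coil is a class $\zeta\in\xi^\perp$ of rank at least two, of one of the following kinds.
\begin{enumerate}
\item[(a)] We have $(\zeta,G_i)=0$ for both outer $i$, and $m_i>0$ for some outer $i$. The primitive class $\zeta_0$ on the ray of $\zeta$ has $\chi(\zeta_0,\zeta_0)\le1$.
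\item[(b)] The class $\zeta$ is a multiple of an exceptional bundle that is cohomologically orthogonal to every $G_i$ with $m_i>0$.
\end{enumerate}
\end{definition}

These definitions contain Ryan's, as we now check. An extremal pair $(E_\alpha,E_\beta)$ comes with one of three coils \cite[Definitions 4.3, 4.5, 4.7]{Ry}:
\[
\begin{array}{lll}
\text{positive type,}&k=1:&(F_0^*,\ F_{-1}^*,\ E_\beta^*,\ E_\alpha^*),\\
\text{mixed type,}&k=2:&(E_\alpha^*(K),\ F_0^*,\ F_{-1}^*,\ E_\beta^*),\\
\text{negative type,}&k=3:&(E_\beta^*(K),\ E_\alpha^*(K),\ F_0^*,\ F_{-1}^*).
\end{array}
\]
His sign conditions say that the exponents $m_i$ determined by (i) are nonnegative. His conditions (5) and (6) are (ii) and (iii). Thus the coil is adapted.

Each $E\in\{E_\alpha,E_\beta\}$ is $G_j^*$ with $j>k+1$, or $G_j^*(K)$ with $j<k$. Accordingly $H^*(E\otimes G_i)$ is $\Ext^*(G_j,G_i)$ or is dual to $\Ext^*(G_i,G_j)$. It lies in at most one degree, and it vanishes for inner $i$. The character $\xi^+$ has large and divisible rank, and it arises in one of two ways \cite[Definitions 3.4--3.6]{Ry}.

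In the first, $(\xi,E_\alpha)$ and $(\xi,E_\beta)$ are nonzero, and $\xi^+$ is a stable character orthogonal to $\xi$ and to both outer bundles. Since $(\xi,E_\alpha)\ne0$, some outer $m_i$ is positive. A stable sheaf $W$ has $\chi(W,W)\le1$, so (a) holds.

In the second, $\xi^+$ is a multiple of one $E$ as above, with $(\xi,E)=0$. Let $G_j$ be its outer bundle and $G_{j'}$ the other one. Either the definition requires $(E,G_{j'})=0$, and then $m_j=\pm(\xi,E)=0$; or $\xi$ is orthogonal to both $E_\alpha$ and $E_\beta$, and then $m_j=m_{j'}=0$. In each case (b) holds.

\begin{remark}
The sign in Lemma \ref{lem:BN} is not determined by these conditions. For the coil $(\OO(-1,-1),\OO(0,-1),\OO(-1,0),\OO)$ with $k=1$ and $m=(6,8,1,1)$, the class $\zeta=2[\OO(-4,-1)]$ satisfies (a), and $\mu(\xi)+\mu(\zeta)=-17/4$. Our proof covers both signs.
\end{remark}

Fix an adapted coil from now on. We will use the following Bertini-type statement.

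\begin{lemma}\label{lem:bertini}
Outside a closed subset $\Sigma\subset H=\Hom(G^-,G^+)$ of codimension at least two, every map is injective with torsion-free prioritary cokernel.
\end{lemma}

\begin{proof}
We may assume $G^-\neq0$. By (ii), the locus $I\subset S\times H$ of pairs $(z,\phi)$ with $\phi_z$ not injective is irreducible of codimension $r+1$. So $\dim I=\dim H+1-r$. Let $\Sigma$ be the set over which $I$ has infinite fibers, and let $I'$ be its preimage in $I$. Then $\dim\Sigma\le\dim I'-1$, which gives the bound unless $r=1$ and $I'=I$. In that case the general $\phi$ would have a line bundle as cokernel, and $\xi$ would be exceptional.

A map $\phi\notin\Sigma$ degenerates at only finitely many points. It is therefore injective with torsion-free cokernel, and (iii) applies.
\end{proof}

\section{Kronecker Modules}\label{s:kron}

\begin{lemma}\label{lem:kron}
Let $a,b\ge0$ be coprime, with $q=a^2+b^2-Nab\le1$. Let $x_1,\dots,x_N:\CC^a\to\CC^b$ and $y_1,\dots,y_N:\CC^b\to\CC^a$ be general linear maps. Then the Kronecker module $x$ has only scalar endomorphisms, and
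\[
\textstyle\sum_l x_l\otimes y_l:\CC^a\otimes\CC^b\longrightarrow\CC^b\otimes\CC^a
\]
is invertible.
\end{lemma}

\begin{proof}
We may assume $ab>0$. First we show that $x$ is \emph{semistable}: if all $x_l$ map an $i$-dimensional subspace into a $j$-dimensional one, then $ja\ge ib$. The modules admitting such subspaces have codimension at least $-e$, where
\[
e=i(a-i)+j(b-j)-Ni(b-j).
\]
Expanding both sides verifies the identity
\[
abe=q\,i(b-j)-(ib-ja)\bigl(ai+b(b-j)\bigr).
\]
If $ib-ja\geq1$, this is negative, because $ai+b(b-j)\ge i^2+(b-j)^2>i(b-j)$. So $x$ is semistable, and by symmetry so is $y$. The image of an endomorphism of $x$ is both a submodule and a quotient, so its dimension vector is proportional to $(a,b)$. By coprimality every nonzero endomorphism is invertible, so all are scalar.

Now fix a tensor $t=\sum_{\nu=1}^\rho u_\nu\otimes w_\nu$ of rank $\rho\geq1$. Let $X$ be the $b\times N\rho$ matrix with columns $x_lu_\nu$, and let $Y$ be the $a\times N\rho$ matrix with columns $y_lw_\nu$. The linear map $(x,y)\mapsto(X,Y)$ is surjective, and $t$ lies in the kernel exactly when $XY^T=0$. If this holds with $x,y$ semistable and $X$ of rank $s$, then
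\[
s\ge\rho b/a,\qquad N\rho-s\ge\operatorname{rank}Y\ge\rho a/b.
\]
The conditions $\operatorname{rank}X=s$ and $XY^T=0$ have codimension
\[
(N\rho-s)(b-s)+as\ \ge\ \rho a+as\Bigl(1-\frac\rho b\Bigr)\ \ge\ \rho(a+b-\rho).
\]
Tensors of rank $\rho$, taken up to scale, depend on only $\rho(a+b-\rho)-1$ parameters. Hence the kernel is zero for general $(x,y)$.
\end{proof}

\section{Cohomological Orthogonality}\label{s:orth}

Let $g_1,\dots,g_N$ be a basis of $\Hom(G_k,G_{k+1})$; by (ii), $N\geq1$. Let $\KK\subset D^b(S)$ consist of the objects cohomologically orthogonal to both outer bundles. The collection $(G_4^*,\dots,G_1^*)$ is full and exceptional. Hence $\KK$ is generated by the left mutation of the pair $(G_{k+1}^*,G_k^*)$ through the $G_j^*$ with $j>k+1$. This mutation changes neither the morphisms within the pair nor the morphisms from it to objects of $\KK$. Therefore
\[
V\longmapsto\bigl(g_1,\dots,g_N:R\Gamma(V\otimes G_k)\to R\Gamma(V\otimes G_{k+1})\bigr)
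\]
is an equivalence of $\KK$ with the derived category of Kronecker modules.

\begin{lemma}\label{lem:ss}
Let $x$ be as in Lemma \ref{lem:kron}, and suppose that the corresponding object $V\in\KK$ has nonzero rank. After a shift, either $V$ or its dual is a $\mu$-semistable torsion-free sheaf.
\end{lemma}

\begin{proof}
The two simple Kronecker modules form an exceptional pair, and $x$ is an extension of $a$ copies of the first by $b$ copies of the second. By Theorem \ref{thm:KO}, they correspond to shifts of bundles $P$ and $Q$, and up to shift $V$ is either
\[
\text{an extension }\ 0\to Q^b\to V\to P^a\to0,\qquad\text{or a complex }\ P^a\xrightarrow{\psi}Q^b\ \text{ with }\mu(P)<\mu(Q).
\]
As $x$ varies we get a family of such objects. Its Kodaira--Spencer map is onto $\Ext^1(V,V)$, since this is true for representations of a quiver.

Fix a smooth anticanonical curve $C$, and put $Z=V|_C$. We claim that \emph{there are no nonzero morphisms between complementary summands of $Z$}. Consider the exact sequence
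\[
\Ext^1(V,V)\longrightarrow\Ext^1_C(Z,Z)\longrightarrow\Ext^2(V,V(K))=\Hom(V,V)^*=\CC.
\]
The image $L$ of the first map has codimension at most one. It consists of traceless classes, because $H^1(\OO_S)=0$. So under the Serre pairing $(\kappa,f)\mapsto\tr(\kappa f)$ on $C$, the annihilator of $L$ in $\End(Z)$ is $\CC\cdot\mathrm{id}$.

Since $x$ is general, the formation of $\End(Z)$ commutes with base change near $x$. Each $f\in\End(Z)$ therefore extends along every first-order deformation $\kappa\in L$, which means that $\kappa f=f\kappa$. For all $f,f'\in\End(Z)$ we get
\[
\tr\bigl(\kappa(ff'-f'f)\bigr)=\tr\bigl((\kappa f-f\kappa)f'\bigr)=0 .
\]
Thus every commutator in $\End(Z)$ is scalar. A morphism between complementary summands is nilpotent, and it equals its commutator with the projection onto its target. So it is zero, as claimed.

By the claim and \eqref{eq:RR}, each cohomology sheaf of $Z$ is semistable. If $V$ is an extension, it is thus a bundle with semistable restriction to $C$. Suppose instead that $V$ is the complex $\psi$. If $\psi|_C$ had both a kernel and a cokernel, then the stability of $P|_C$ and $Q|_C$ would give $\mu(\ker)<\mu(\coker)$. By \eqref{eq:RR} there would be a nonzero morphism $\coker\to\ker[1]$, against the claim. So $Z$ is a shift of one semistable sheaf, which is a bundle because its rank is nonzero. Hence $\psi$ has maximal rank along the ample curve $C$, and so away from a finite set. One of $\psi$ and $\psi^*$ is then injective with torsion-free cokernel.

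In every case, a shift of $V$ or of its dual is a torsion-free sheaf with semistable restriction to $C$. A saturated destabilizing subsheaf would restrict to a destabilizing subsheaf on $C$, so this sheaf is $\mu$-semistable.
\end{proof}

\begin{proposition}\label{prop:orth}
Let $\zeta$ be an orthogonal character. Then $\mu$-semistable sheaves of class $\zeta$ exist. The general one is a bundle, and it is cohomologically orthogonal to the general $U\in M(\xi)$.
\end{proposition}

\begin{proof}
Let $U$ be the cokernel of a general $\phi:G^-\to G^+$. It is prioritary by Lemma \ref{lem:bertini}. By Theorem \ref{thm:walter} and semicontinuity, it suffices to find one $\mu$-semistable bundle of class $\zeta$ that is cohomologically orthogonal to this $U$. In case (b), take a direct sum of copies of the exceptional bundle.

In case (a), the class $\zeta_0$ lies in $K(\KK)$. Its dimension vector is $\pm(a,b)$ with $a,b$ coprime and $a^2+b^2-Nab=\chi(\zeta_0,\zeta_0)\le1$. This inequality lets us take $a,b\geq0$. The equation $(\zeta,\xi)=0$ reads $am_k=bm_{k+1}$, so $(m_k,m_{k+1})=(cb,ca)$ for an integer $c\geq0$.

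Let $V\in\KK$ correspond to a general module $x$ of dimension $(a,b)$, shifted as in Lemma \ref{lem:ss}. Its class is $\zeta_0$. Write the component $G_k^{m_k}\to G_{k+1}^{m_{k+1}}$ of $\phi$ as $\sum g_l\otimes y_l$. The outer bundles contribute no cohomology, so up to shift $R\Gamma(U\otimes V)$ is the two-term complex
\[
\textstyle\sum x_l\otimes y_l:\CC^a\otimes\CC^{cb}\longrightarrow\CC^b\otimes\CC^{ca}.
\]
By Lemma \ref{lem:kron}, this map is invertible when $y$ is a direct sum of $c$ general modules. It is therefore invertible for general $y$, and $R\Gamma(U\otimes V)=0$.

Write $\zeta=n\zeta_0$. Either $V^n$ or its dual is a $\mu$-semistable sheaf of rank at least two. By Theorem \ref{thm:walter} we can deform this sheaf to a bundle, dualizing back in the second case. Semistability and the vanishing are open conditions, so the resulting bundle is as required.
\end{proof}

\section{Primary Extremal Rays of the Effective Cone}\label{s:rays}

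Call an index $i$ with $m_i>0$ \emph{free} if either $i\le k$ and $\Ext^1(G^-,G_i)=0$, or $i>k$ and $\Ext^1(G_i,G^+)=0$. The largest index with $m_i>0$ is free, and so is the smallest if it is at most $k$. In a strong coil every index with $m_i>0$ is free.

\begin{proposition}\label{prop:ineq}
If $i$ is free and $\lambda(\eta)$ is effective, then $(\eta,G_i)\le0$.
\end{proposition}

\begin{proof}
Define bundles $\GG^\pm$ on $S\times\PP^1$ by pulling back $G^\pm$ and twisting the single summand $G_i^{m_i}$. The twist is by $\OO_{\PP^1}(-1)$ if $i\le k$, and by $\OO_{\PP^1}(1)$ if $i>k$. Restriction to any fiber $S\times\{t\}$ maps $\Hom(\GG^-,\GG^+)$ onto $H$. By Lemma \ref{lem:bertini}, a general map avoids $\Sigma$ for every $t$. Its cokernel $\UU$ is then a flat family of prioritary sheaves $U_t$, and its resolution gives
\begin{equation}\label{eq:deg}
-\deg p_!(\UU\otimes\eta)=-m_i\,(\eta,G_i).
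\end{equation}
It remains to deform this curve to a moving curve in $M^s(\xi)$.

Let $(d)$ denote the twist by $\OO_{\PP^1}(d)$, for $d\in\{0,-1\}$. The groups
\[
\Ext^1(\GG^-,\GG^+(d)),\quad \Ext^2(\GG^-,\GG^-(d)),\quad\Ext^2(\GG^+,\GG^+(d)),\quad \Ext^3(\GG^+,\GG^-(d))
\]
all vanish by the K\"unneth formula. For the first, (ii) and Theorem \ref{thm:KO}(2) give $\Ext^1(G^-,G^+)=0$, and all twists are at least $-1$. In the middle two, the only possible terms are $H^1(\OO_{\PP^1}(-2))$ tensored with a group that vanishes because $i$ is free. The last is zero because the coil is exceptional. Hence
\[
\Ext^2(\UU,\UU)=\Ext^2(\UU,\UU(-1))=0.
\]

By the first vanishing, $\UU$ has a versal deformation over a smooth variety $T$. By the second, $\Ext^1(\UU,\UU)\to\Ext^1(U_t,U_t)$ is surjective for every $t$. After shrinking $T$, we therefore have a complete family of prioritary sheaves on $S$ parametrized by $\PP^1\times T$. By (A2), its nonstable locus has codimension at least two, so it misses the general curve $\PP^1\times\{\tau\}$. By completeness, the images of these curves cover a dense subset of $M(\xi)$. An effective class has nonnegative degree on them, and the degree of $\lambda(\eta)$ is \eqref{eq:deg}.
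\end{proof}

\begin{theorem}\label{thm:main}
Let $\xi$ satisfy \textup{(A1)} and \textup{(A2)}, and let $\zeta$ be an orthogonal character of an adapted coil. Let $V$ be a general $\mu$-semistable sheaf of class $\zeta$. Then $D_V$ is an effective divisor on the boundary of the effective cone of $M(\xi)$. Its class is $\lambda(\zeta)$ if $\mu(\xi)+\mu(\zeta)>-4$, and is $-\lambda(\zeta)$ otherwise.
\end{theorem}

\begin{proof}
Proposition \ref{prop:orth} and Lemma \ref{lem:BN} show that $D_V$ is effective of the stated class. There is a free index $i$ with $(\zeta,G_i)=0$. Indeed, in case (b) any free index will do. In case (a), some $m_j>0$ has $j<k$ or $j>k+1$, and we take the smallest or the largest such index, respectively.

The linear form $(-,G_i)$ is nonzero on $\xi^\perp$, because $\xi$ is not a multiple of $[G_i]$. By Proposition \ref{prop:ineq} it is nonpositive on the effective cone, and it vanishes on $D_V$. So $D_V$ lies on the boundary.
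\end{proof}

By Section \ref{s:pairs} we may take $\zeta=\xi^+$. By Theorem \ref{thm:walter}, the general $V$ is then the general member of $M(\xi^+)$. This proves the theorem of the introduction.

\section{Examples}\label{s:ex}

We recover the table in \cite[\S7.1]{Ry}. Let $\xi$ be the class of the ideal sheaf of $n\geq2$ points. Then (A1), (A2) and (iii) hold automatically. Let $B$ be the divisor of nonreduced schemes, and let $H_1,H_2$ be the divisors of schemes meeting a fixed line of class $(1,0)$, $(0,1)$. If $\eta\in\xi^\perp$ has rank $c$ and first Chern class $(i,j)$, then $\lambda(\eta)=iH_1+jH_2-\frac c2B$. Write $X_{i,j}$ for this class when $c=1$.

Suppose that $\OO(-p,-q)$ occurs with positive exponent in a strong adapted coil. By Riemann--Roch, Proposition \ref{prop:ineq} becomes
\begin{equation}\label{eq:line}
qi+pj\ \geq\ c\,(n+pq-p-q).
\end{equation}
Let $\ed pq$ be the line in the plane $c=1$ on which equality holds.

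One family of coils supplies every inequality we need. For $q\geq0$, write $n=p(q+1)+e$ with $0\le e\le q$. If $p\geq e$ and $p+e\geq q$, then
\begin{equation}\label{eq:family}
\begin{aligned}
G^-&=\OO(-p-1,-q-2)^{e}\oplus\OO(-p-1,-q-1)^{p-e},\\
G^+&=\OO(-p,-q-1)^{p+e-q}\oplus\OO(-p,-q)^{q+1-e}
\end{aligned}
\end{equation}
is a strong adapted coil with $k=2$ and $N=2$. Condition (i) follows by comparing Chern characters, and (ii) is clear. It gives the inequality for $\ed pq$ and, if $e>0$, the one for $\ed{p+1}{q+2}$.

\begin{corollary}[Ryan]
For $2\le n\le16$, the extremal rays of the effective cone of $S^{[n]}$ are spanned by $B$ and the classes $X_{i,j}$, $X_{j,i}$, where $(i,j)$ is $(n-1,0)$ or a point in row $n$ of the table below.
\end{corollary}

The table describes the half $i\geq j$ of the boundary of a convex polygonal region. This boundary always begins with the edge $\ed n0$, the vertex $(n-1,0)$, and the edge $\ed{\lfloor n/2\rfloor}1$. For $n=2,3$ there is nothing more. Otherwise it continues as follows.
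\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{r|l}
n&\text{vertices and edges}\\\hline
4&(1,1)\\
5&(\frac43,\frac43)\\
6&(2,1),\ \ed22\\
7&(\frac{12}5,\frac65),\ \ed43,\ (2,\frac32),\ \ed22\\
8&(3,1),\ \ed22\\
9&(\frac{24}7,\frac87),\ \ed53,\ (2,2)\\
10&(4,1),\ \ed32,\ (\frac52,2),\ \ed44\\
11&(\frac{40}9,\frac{10}9),\ \ed63,\ (4,\frac43),\ \ed32,\ (\frac{12}5,\frac{12}5)\\
12&(5,1),\ \ed42,\ (3,2),\ \ed33\\
13&(\frac{60}{11},\frac{12}{11}),\ \ed73,\ (\frac92,\frac32),\ \ed42,\ (\frac72,2),\ \ed54,\ (\frac83,\frac83)\\
14&(6,1),\ \ed42,\ (\frac{10}3,\frac73),\ \ed33\\
15&(\frac{84}{13},\frac{14}{13}),\ \ed83,\ (4,2),\ \ed33\\
16&(7,1),\ \ed52,\ (\frac92,2),\ \ed64,\ (3,3)
\end{array}
\]

\begin{proof}
Every listed edge comes from \eqref{eq:family} with $q\le3$, and its mirror image follows by exchanging the rulings. The edge $\ed n0$ and its mirror image give $i,j\geq0$. The inequalities \eqref{eq:line} for all these edges cut out the cone spanned by $B$ and the vertices. So it suffices to show that each vertex is effective.

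The integral vertices satisfy $(i+1)(j+1)=n$. They are the classes of the divisors $D_{\OO(i,j)}$, since general points impose independent conditions on a line bundle.

For the others we apply Theorem \ref{thm:main} to the intersection point of the two lines given by the outer bundles. As in the proof of Proposition \ref{prop:orth}, $\chi(\zeta_0,\zeta_0)$ is the value of $a^2+b^2-Nab$ on the primitive vector proportional to $(m_k,m_{k+1})$. This value is at most one for \eqref{eq:family} in the following cases:
\[
q=1,\ n\geq5\text{ odd};\qquad q=2,\ n=7,10,13,14,16;\qquad q=3,\ n=13.
\]
Up to symmetry these give all the nonintegral vertices except three. For those we use the following strong adapted coils, which are Ryan's up to a mutation and a transposition:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|l|l}
n&\text{vertex}&G^-&G^+\\\hline
11&(4,\frac43)&\OO(-6,-3)\oplus\OO(-5,-3)&\OO(-4,-2)^2\oplus\OO(-3,-2)\\
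11&(\frac{12}5,\frac{12}5)&\OO(-4,-4)^2&\OO(-3,-3)\oplus\OO(-3,-2)\oplus\OO(-2,-3)\\
13&(\frac92,\frac32)&\OO(-7,-3)\oplus\OO(-6,-3)&\OO(-5,-2)\oplus\OO(-4,-2)^2
\end{array}
\]
Here $N=4$ and $(m_k,m_{k+1})$ is $(1,2)$, $(2,1)$ or $(1,1)$, so the value is negative.
\end{proof}

\end{document}
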